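\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\mG}{\mathbb G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mF}{\mathfrak F}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\Large\bf Large deviations of heat transfer\\[2mm]
in the Haldane--Shastry long-range spin chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the large deviation function of the heat exchanged between two halves of the ${\rm gl}_M$ Haldane--Shastry chain. The halves are prepared at arbitrary nonzero temperatures and arbitrary magnetic fields. Their energies are measured twice, and the time between the measurements is proportional to the length of the chain. The answer is an integral of Levitov--Lesovik type. It satisfies the extended fluctuation relation of Bernard and Doyon. At low temperatures and zero field it turns into the conformal field theory formula with central charge $M-1$. Such formulae were proved before for free fermions and conformal field theories, while for interacting spin chains they rested on hydrodynamic assumptions. The proof is based on the freezing trick. We apply it to sound waves around the equilibrium of the classical Sutherland model, and obtain energy densities for which the Golden--Thompson inequality is an equality up to a bounded factor.
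\end{abstract}

\section{Introduction: heat transfer and long-range spin chains}

\subsection{Counting statistics}
Divide a quantum spin chain with Hamiltonian $H$ into two parts $L$ and $R$. Let $H_L$, $H_R$ be the sums of those terms of $H$ which act inside the parts. Start from a state $\rho$ in which the parts are separately in equilibrium, with inverse temperatures $\beta_L$, $\beta_R$. In the two-time protocol \cite{Ku} one measures $H_L$ and $H_R$, lets the whole chain evolve for a time $t$, and measures them again. The heat $\mQ$ is the observed decrease of $H_L$. Since $\rho$ commutes with $H_L$ and $H_R$,
\begin{equation}\label{gen}
\mathbb E\,e^{s\mQ}=\tr\big(\rho\,e^{sH_L}\,e^{itH}e^{-sH_L}e^{-itH}\big).
\end{equation}
The problem of full counting statistics is to compute the limit
\begin{equation}\label{Fdef}
F(s)=\lim \frac1t\log\mathbb E\,e^{s\mQ}
\end{equation}
for large time and large reservoirs. The derivative $F'(0)=\mathcal J(\beta_L,\beta_R)$ is the mean heat current. The Legendre transform of $F$ governs the exponentially small probabilities of all other values of $\mQ/t$.

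\subsection{Free and conformal models}
For free fermions the answer is the Levitov--Lesovik formula \cite{LL}. One perfectly transmitting channel contributes
\begin{equation}\label{LL}
\int\frac{dE}{2\pi}\,\log\Big[(1-f_L+f_Le^{sE})(1-f_R+f_Re^{-sE})\Big],
\qquad f_{L,R}=\frac1{1+e^{\beta_{L,R}E}}\,.
\end{equation}
The mathematical theory of the free case, including the XY chain, is developed in \cite{ABGK,JOPP,JLP}. A small system weakly coupled to free reservoirs was treated in \cite{DR}.

For a conformal field theory with central charge $c$, D. Bernard and B. Doyon \cite{BD1} found that one contact contributes
\begin{equation}\label{CFT}
\frac{c\pi}{12}\Big(\frac1{\beta_L-s}-\frac1{\beta_L}+\frac1{\beta_R+s}-\frac1{\beta_R}\Big).
\end{equation}
A rigorous analysis for smooth temperature profiles was given by K. Gaw\c{e}dzki and K. Kozlowski \cite{GK}.

\subsection{Interacting models}
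Both (\ref{LL}) and (\ref{CFT}) obey the extended fluctuation relation
\begin{equation}\label{EFR}
F'(s)=\mathcal J(\beta_L-s,\beta_R+s).
\end{equation}
It was argued in \cite{BD2} that (\ref{EFR}) holds whenever energy passes through the contact without reflection. For general integrable systems, large deviations of currents are predicted by the ballistic fluctuation theories \cite{MBHD,DPSY}; see the review \cite{Persp}. These theories assume that Euler hydrodynamics remains valid for exponentially rare events. A kinetic theory of the Haldane--Shastry chain was proposed in \cite{BH}.

Recent microscopic results include the hydrodynamic limit of the classical Toda lattice \cite{AN}, an exact transport equation for the quantum Calogero gas \cite{BE}, and an exact law of anomalous current fluctuations \cite{Fuj}. As far as we know, the limit (\ref{Fdef}) has not been derived for any Hamiltonian spin chain with ballistic heat transport that does not reduce to free fermions.

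There are two obstacles. First, the energy density has to be followed for macroscopic times. Second, the exponential function is not operator monotone. So even an approximation of $e^{itH}H_Le^{-itH}$ in operator norm does not by itself determine the growth of (\ref{gen}).

\subsection{Purpose and plan of the paper}

\paragraph{Purpose of the paper.} We solve the problem on the ballistic scale for the Haldane--Shastry chain \cite{HS}
\begin{equation}\label{H}
H=\sum_{j<k}J_{jk}(1-P_{jk}),\qquad J_{jk}=J(x_j-x_k),\qquad
J(x)=\frac1{N^2\sin^2(x/2)},\qquad x_j=\frac{2\pi j}N\,.
\end{equation}
Here $P_{jk}$ exchanges two factors of $\mH=(\mC^M)^{\otimes N}$, and $M\ge2$ is fixed. We take $N$ even, $L=\{1,\dots,N/2\}$, $R=\{N/2+1,\dots,N\}$ and
\begin{equation}\label{rho}
\rho\ \propto\ \exp\Big(-\beta_LH_L-\beta_RH_R+\sum_{j\in L}\mu_L^{(j)}+\sum_{j\in R}\mu_R^{(j)}\Big).
\end{equation}
The fields $\mu_L,\mu_R$ are Hermitian $M\times M$ matrices, and $e^{(j)}$ denotes a matrix $e$ acting at site $j$. The numbers $\beta_L,\beta_R$ may have either sign, so the antiferromagnet is included.

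For a Hermitian matrix $\mu$ with eigenvalues $\mu_1\le\dots\le\mu_M$ and for $\eta\in\mR$, let $p(\eta,\mu)$ be the logarithm of the largest eigenvalue of the positive matrix
\begin{equation}\label{T}
T_{ab}=\exp\big(\mu_b-\eta\,\mathbf 1_{a>b}\big),\qquad a,b=1,\dots,M.
\end{equation}
We prove that for $t=\tau N/2$ with any fixed $0<\tau\le\pi$, and for all real $s$, the limit (\ref{Fdef}) as $N\to\infty$ is
\begin{equation}\label{main}
\begin{gathered}
F(s)=\frac1\pi\int_0^{1/2}\Delta(\ve,s)\,d\ve,\\
\Delta(\ve,s)=p\big((\beta_L-s)\ve,\mu_L\big)-p(\beta_L\ve,\mu_L)
+p\big((\beta_R+s)\ve,\mu_R\big)-p(\beta_R\ve,\mu_R).
\end{gathered}
\end{equation}
The condition $\tau\le\pi$ says that no excitation has yet crossed a whole reservoir. Later times and general temperature profiles are covered too.

The method is the freezing trick of A. Polychronakos \cite{Po}, in the form used by M. Matushko and A. Zotov \cite{MZ} after \cite{TH95}. One takes the first spin-dependent term of an identity for moving particles and restricts it to the equidistant configuration. There the classical part drops out because of cyclic symmetry. In \cite{MZ} this is done for commuting Hamiltonians. We do it also for operators which do not commute with $H$ and which excite sound waves. The result is a family of energy densities whose commutators are small even after a time of order $N$.

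\paragraph{Plan of the paper.} The energy densities are constructed in Section \ref{s2}. Section \ref{s3} deals with the higher Hamiltonians and the free energy. Section \ref{s4} contains four operator inequalities. They are combined in Section \ref{s5} into a formula for general profiles. Section \ref{s6} specializes it to two reservoirs and recovers (\ref{LL})--(\ref{EFR}). The theorems are collected in the Conclusion. Two standard computations are placed in the Appendix.

\section{Lax matrix and freezing of sound waves}\label{s2}

\subsection{Notation}
The symmetric group acts on $\mH$ so that $we^{(k)}w^{-1}=e^{(w(k))}$. Let $\mG=\mC[S_N]$, and let $\mG_0$ be the span of the elements $w-1$. Algebraic identities are understood in $\mG$ or ${\rm Mat}_N(\mG)$. Norms are operator norms on $\mH$ or $\mC^N\otimes\mH$. Constants $C,C_1,\dots$ do not depend on $N$.

Define a homomorphism $W\mapsto\hat W$ from $\mG$ to ${\rm Mat}_N(\mG)$ by $\hat w_{jk}=\delta_{j,w(k)}\,w$. For an $M\times M$ matrix $e$ put $\hat e={\rm diag}(e^{(1)},\dots,e^{(N)})$. Let $\iota:\mH\to\mC^N\otimes\mH$ be the isometry $\iota\psi=N^{-1/2}(\psi,\dots,\psi)$. Then
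\begin{equation}\label{iota}
\hat W\iota=\iota W,\qquad \iota^*\hat W=W\iota^*,\qquad[\hat W,\hat e]=0.
\end{equation}

\subsection{Lax equation}
Let the sites move. Denote their coordinates by $\xi_j$, their momenta by $v_j$, and put $z_j=e^{i\xi_j}$. With $J_{jk}=J(\xi_j-\xi_k)$, formula (\ref{H}) defines a $\mG$-valued function on the phase space. The classical Sutherland flow is
\begin{equation}\label{X}
X=\sum_jv_j\p_{\xi_j}-\sum_{j\ne k}J'(\xi_j-\xi_k)\,\p_{v_j}.
\end{equation}
Introduce the matrices
\begin{equation}\label{Y}
Z={\rm diag}(z_1,\dots,z_N),\qquad Y_{jj}=v_j,\qquad Y_{jk}=\theta_{jk}P_{jk},\qquad
\theta_{jk}=\frac2N\,\frac{z_k}{z_k-z_j}\quad(j\ne k),
\end{equation}
and the derivation $\nabla=X+\frac{iN}2\ad\hat H$. Then
\begin{equation}\label{Lax}
\nabla Z=iZY,\qquad\nabla Y=0.
\end{equation}
This is the quantum Lax equation of \cite{SS,BGHP} on a classical background; see \cite{LRS,Ch} for such hybrid systems. It is checked in Appendix A.

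Since $J'$ is odd and periodic, $X$ vanishes at the point
\begin{equation}\label{eq}
{\rm eq}:\quad \xi_j=x_j,\quad v_j=0,\qquad j=1,\dots,N.
\end{equation}
From now on all quantities are taken at this point, unless we differentiate them. Here $Y$ is Hermitian and $Y=\sum_{a,b}\hat e_{ab}\,\Theta\,\hat e_{ba}$, where $e_{ab}$ are the matrix units and $\Theta=(\theta_{jk})$ has zero diagonal. The circulant matrix $\Theta$ has the eigenvalue $(N-1-2n)/N$ on the vector $(z_j^n)$, $0\le n<N$. As $\sum_{a,b}\hat e_{ab}\hat e_{ba}=M$, we get
\begin{equation}\label{normY}
\|Y\|\le M.
\end{equation}

\subsection{Words in $Z$ and $Y$}
As in the noncommutative geometry of Calogero--Moser spaces \cite{Gi}, we record commutators as derivations of a free algebra. Let $\mF$ be the algebra of series $f=\sum_uf_uu$ over reduced words $u$ in the letters $z,z^{-1},y$ such that
\[
\|f\|_r=\sum_u|f_u|\,r^{\,{\rm length}(u)}<\infty\qquad\text{for all }r\ge1.
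\]
These norms are submultiplicative, and $\|f(Z,Y)\|\le\|f\|_M$ by (\ref{normY}).

A continuous derivation $D$ of $\mF$ is determined by $Dz$ and $Dy$. If its values on the three letters have $\|\cdot\|_r$-norm at most $C$, then $\|Df\|_r\le C\|f\|_{r'}/(r'-r)$ for $r'>r$, because $nr^{n-1}\le(r')^n/(r'-r)$. Suppose $D^{(1)},\dots,D^{(k)}$ satisfy this condition with $r=2M$. Dividing $[M,2M]$ into $k$ equal parts we obtain
\begin{equation}\label{Cauchy}
\|D^{(1)}\cdots D^{(k)}f\|_M\le(Ck)^k\|f\|_{2M}.
\end{equation}

We call a sequence $W=W_N\in\mG_0$ \emph{slow} if there are derivations $D$, depending on $N$, such that
\begin{equation}\label{slow}
i[\hat W,f(Z,Y)]=\frac2N\,(Df)(Z,Y),\qquad f\in\mF,
\end{equation}
and $\|Dz\|_r+\|Dy\|_r$ is bounded in $N$ for each $r$.

By (\ref{Lax}) the Hamiltonian $H$ is slow, with the derivation
\begin{equation}\label{D0}
D_0z=izy,\qquad D_0y=0.
\end{equation}
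Hence for $t=\tau N/2$
\begin{equation}\label{gamma}
e^{it\hat H}f(Z,Y)e^{-it\hat H}=(\gamma_\tau f)(Z,Y),\qquad\gamma_\tau z=ze^{i\tau y},\quad\gamma_\tau y=y,
\end{equation}
which is a version of the projection method \cite{OP}. We have $\|\gamma_\tau f\|_r\le\|f\|_{r'}$ with $r'=re^{|\tau|r}$. So if $W$ is slow and $\tau$ is fixed, then $W(t)=e^{itH}We^{-itH}$ is slow too, with the derivation $\gamma_\tau D\gamma_{-\tau}$.

\subsection{Sound waves}
Fix an integer $n\ne0$. The vector field $X_n=\sum_jz_j^n\p_{v_j}$ excites the $n$-th sound wave. On the whole phase space it acts on words in $Z,Y$ as the derivation
\[
\delta_nz=0,\qquad\delta_ny=z^n,
\]
and $\nabla$ acts as $D_0$. Since $H$ does not depend on the momenta,
\[
[\nabla,X_n]=X_n',\qquad X_n'=[X,X_n]=\sum_jz_j^n\big(inv_j\p_{v_j}-\p_{\xi_j}\big).
\]
One more commutator gives
\begin{equation}\label{double}
[\nabla,[\nabla,X_n]]=[X,X_n']+\frac{iN}2\ad\Big(\sum_jz_j^n\p_{\xi_j}\hat H\Big).
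\end{equation}
Now restrict (\ref{double}) to the point (\ref{eq}). The Hessian of the potential $\sum_{j<k}J_{jk}$ is circulant there, so the classical term is
\[
[X,X_n']\big|_{\rm eq}=-\omega_n^2X_n,\qquad\omega_n^2=\sum_{r=1}^{N-1}J''(x_r)(1-\cos nx_r).
\]
Take $r$ in $(-N/2,N/2]$. The terms of this sum are bounded by $Cn^2/r^2$ and tend to $3n^2/(\pi r)^2$. Therefore $\omega_n^2\to n^2$ as $N\to\infty$.

For the spin term use $J'(x)=-J(x)\cot(x/2)$. It gives $\sum_jz_j^n\p_{\xi_j}H=-2inE_n$, where
\begin{equation}\label{En}
E_n=\sum_{j<k}\frac{(z_j+z_k)(z_j^n-z_k^n)}{2n(z_j-z_k)}\,J_{jk}(1-P_{jk}),\qquad E_n^*=E_{-n}.
\end{equation}
The fraction in (\ref{En}) is a Laurent polynomial which equals $z_j^n$ at $z_k=z_j$. So $E_n$ is the $n$-th Fourier mode of an energy density. We put $E_0=H$. Identity (\ref{double}) says that $E_n$ satisfies (\ref{slow}) with
\begin{equation}\label{Dn}
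D_n=\frac i{2n}\Big([D_0,[D_0,\delta_n]]+\omega_n^2\delta_n\Big).
\end{equation}

If the letters are allowed to commute, $z=e^{ix}$ and $y=\la$, derivations become vector fields. We call them commutative images. The image of $D_0$ is $\la\p_x$ and that of $\delta_n$ is $e^{inx}\p_\la$. For $\omega_n^2=n^2$ the image of $D_n$ is $e^{inx}\big(\la\p_x+\frac{in}2(1-\la^2)\p_\la\big)$. Put
\begin{equation}\label{V}
\ve(\la)=\frac{1-\la^2}2,\qquad V_\vf=(\p_x\vf)\,\p_\la-(\p_\la\vf)\,\p_x,\qquad
\text{so that}\quad[\la\p_x,V_\vf]=V_{\la\p_x\vf}.
\end{equation}
The outcome of this computation is as follows.

\begin{prop}\label{p:slow}
For each $n\in\mZ$ the operator $E_n$ is slow. The values of $D_n$ on the letters are combinations of a fixed finite set of words. Their coefficients converge as $N\to\infty$, and the commutative image of the limit is $V_\vf$ with $\vf=\ve(\la)e^{inx}$.
\end{prop}

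\section{Higher Hamiltonians and their densities}\label{s3}

\subsection{Freezing of Cherednik operators}
The higher Hamiltonians and their spectrum are known \cite{H91,BGHP,TH95,LS}. We recall the construction, since we need their commutator with $Z$.

Let $s_w$ permute the variables of polynomials in $z_1,\dots,z_N$, so that $s_wz_js_w^{-1}=z_{w(j)}$. Put
\[
y_j=\hbar z_j\p_{z_j}+\frac{N-1}N+\sum_{k\ne j}\theta_{jk}(s_{jk}-1),\qquad
d_j=y_j-\frac2N\sum_{k<j}s_{jk},\qquad\la_r=\frac{N+1-2r}N.
\]
For a real polynomial $g$ let $G=\sum_jg(d_j)$. We use three standard properties of the Cherednik operators $d_j$ \cite{BGHP,KS}.
\begin{enumerate}
\item[(a)] The $d_j$ commute, and $G$ commutes with all $s_w$.
\item[(b)] Let $\nu$ be a partition. Then $Gz^\nu$ equals $\sum_rg(\la_r+\hbar\nu_r)\,z^\nu$ plus monomials of the same degree whose sorted exponents are smaller than $\nu$ in the dominance order.
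\item[(c)] Let $\Phi=z_Ns_w$, where $w(j)=j-1$ mod $N$. Then $d_j\Phi=\Phi d_{j+1}$ for $j<N$, and $d_N\Phi=\Phi(d_1+\hbar)$.
\end{enumerate}
From (a) and (c) we get $[G,z_j]=z_j\big(g(y_j+\hbar)-g(y_j)\big)$. Expand $G=G^{[0]}+\hbar G^{[1]}+O(\hbar^2)$. Then
\begin{equation}\label{G1}
[G^{[1]},z_j]=z_j\,g'(y_j)\big|_{\hbar=0}.
\end{equation}
The operator $G^{[1]}$ has the form $\sum_w(U_w+f_w)s_w$, with vector fields $U_w$ and functions $f_w$ which are regular for distinct $z_j$. The right side of (\ref{G1}) has no derivatives. Hence $(z_{w(j)}-z_j)U_w=0$ for all $j$, and $U_w=0$ for $w\ne1$.

The remaining field $U_1=\sum_ju_j(z)z_j\p_{z_j}$ is invariant under permutations and under common rescaling of the $z_j$. At the point (\ref{eq}) a cyclic permutation is a rescaling. Thus all velocities $u_j$ have the same value $u$ there, as in \cite[Section 4]{MZ}. Define
\begin{equation}\label{Qg}
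\mathcal G=-\frac2N\Big(G^{[1]}-u\sum_jz_j\p_{z_j}\Big),\qquad
Q_g=-\frac2N\sum_wf_w\big|_{\rm eq}\,w^{-1}\in\mG.
\end{equation}
Call an $\mH$-valued polynomial $\Psi$ symmetric if $s_w\Psi=w^{-1}\Psi$ for all $w$. For such $\Psi$
\begin{equation}\label{restr}
(\mathcal G\Psi)\big|_{\rm eq}=Q_g\,\Psi\big|_{\rm eq}.
\end{equation}
Take $\Psi$ to be a symmetric tensor multiplied by $1$, and then by $z_1\cdots z_N$. By (b) this gives $Q_g\in\mG_0$ and $u=\frac1N\sum_rg'(\la_r)$.

Next consider families of $\mH$-valued polynomials with $s_w\Xi_j=w^{-1}\Xi_{w(j)}$. Their values at (\ref{eq}) fill $\mC^N\otimes\mH$, by interpolation on the $S_N$-orbit of this point. The maps $\Xi_j\mapsto z_j\Xi_j$, $\ y_j|_{\hbar=0}\,\Xi_j$, $\ \mathcal G\Xi_j$ preserve such families. They act on the values as $Z$, $Y$, $\hat Q_g$. So (\ref{G1}) becomes
\begin{equation}\label{QZ}
[\hat Q_g,Z]=-\frac2N\,Z\big(g'(Y)-u\big).
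\end{equation}
This holds for every $M$, hence in ${\rm Mat}_N(\mG)$. Finally, (b) and (\ref{restr}) give the spectrum; the triangular basis is described in Appendix B. We arrive at

\begin{prop}\label{p:spec}
The element $Q_g\in\mG_0$ satisfies (\ref{QZ}). It is triangular in a basis of $\mH$ labelled by the words $\sigma\in\{1,\dots,M\}^N$. The vector with label $\sigma$ has the same ${\rm gl}_M$ weight as $|\sigma_1\dots\sigma_N\rangle$, and the diagonal entry is
\begin{equation}\label{spec}
\sum_{b:\ \sigma_b>\sigma_{b+1}}g_N(b),\qquad g_N(b)=-\frac2N\sum_{r\le b}\big(g'(\la_r)-u\big).
\end{equation}
\end{prop}

If $g(\pm1)=0$, then $g_N(b)=g(1-2b/N)+O(1/N)$. Since $Q_g$ commutes with ${\rm U}(M)$, it follows that
\begin{equation}\label{press}
\lim_{N\to\infty}\frac1N\log\tr\exp\Big(-Q_g+\sum_j\mu^{(j)}\Big)=\frac12\int_{-1}^1p\big(g(\la),\mu\big)\,d\la.
\end{equation}
Indeed, the sum over words is a product of matrices (\ref{T}) with $\eta=g_N(b)$. Approximate $g$ uniformly by a step function and apply the Perron--Frobenius theorem on each step, cf.\ \cite{EFG}. Note also that $p$ is real analytic in $\eta$, and that
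\begin{equation}\label{Lip}
|p(\eta,\mu)-p(\eta',\mu')|\le|\eta-\eta'|+\|\mu-\mu'\|.
\end{equation}

\subsection{Local densities}
An element of $\mG_0$ can be recovered from its commutator with $Z$. Let $|w|$ be the number of points moved by $w$. Define a linear map by $\mathcal Tw=(w-1)/|w|$ for $w\ne1$ and $\mathcal T1=0$. Then $W=\mathcal T\sum_{j\ne k}\hat W_{jk}$ for $W\in\mG_0$. Also $[\hat W,Z]_{jk}=(z_k-z_j)\hat W_{jk}$. Therefore
\begin{equation}\label{Omega}
[\hat W,Z]=-\frac2N\,Zf(Z,Y)\quad\Longrightarrow\quad
W=\Omega(f):=\mathcal T\sum_{j\ne k}\theta_{kj}\,f(Z,Y)_{jk}.
\end{equation}
In particular $Q_g=\Omega(g'(y))$, which shows that $Q_g$ is Hermitian. A slow operator with derivation $D$ equals $\Omega(iz^{-1}Dz)$. The first two examples are
\[
Q_\ve=H,\qquad Q_{\la\ve}=-\frac12\sum_{j,k,l\ {\rm distinct}}\theta_{jk}\theta_{kl}\theta_{lj}\,(P_{jk}P_{kl}-1).
\]
Put $\ell_m(j)=\mathcal T\sum_{k\ne j}\theta_{kj}(Y^m)_{jk}$.

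\begin{lemma}\label{l:loc}
For each $m$ and $\delta>0$ there is an operator of finite range, independent of $N$, whose translate to the site $j$ differs from $\ell_m(j)$ by at most $\delta$ in norm, for all $j$ and all large $N$. If $f$ is a word with $m$ letters $y$ and of total degree $n$ in $z$, then
\[
\Big\|\Omega(f)-\sum_jz_j^n\,\ell_m(j)\Big\|=o(N).
\]
\end{lemma}
\begin{proof}
For $m=0$ everything vanishes. For $m\ge1$ the operator $\ell_m(j)$ is a sum over closed paths $j=j_0,j_1,\dots,j_m,j_0$. Each term is $\theta_{j_0j_1}\cdots\theta_{j_mj_0}$ times an operator of norm at most $1$ acting on the visited sites.

We have $|\theta_{jk}|\le1/(2d)$, where $d$ is the cyclic distance from $j$ to $k$. So the $\ell^q$ norm of $\theta$ with $q=(m+1)/m$ is bounded uniformly in $N$. By Young's convolution inequality on $\mZ_N$, the paths having a step longer than $r$ have total absolute weight at most
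\[
(m+1)\,\|\theta\,\mathbf 1_{d>r}\|_q\,\|\theta\|_q^m.
\]
This tends to $0$ as $r\to\infty$, uniformly in $N$. For large $N$ the other paths are finitely many closed paths in $\mZ$, and along them $\theta_{jk}\to i/(\pi(j-k))$. This proves the first claim.

In $\Omega(f)$ each path carries an additional product of factors $z_{j_a}^{\pm1}$. It has modulus $1$, and it equals $z_{j_0}^n+O(r/N)$ if no step is longer than $r$. The second claim follows.
\end{proof}

\subsection{Free energy}
Let $\vf(x,\la)$ be a real polynomial in $\cos x$, $\sin x$ and $\la$ which vanishes at $\la=\pm1$. Let $f$ be a finite combination of words with commutative image $\p_\la\vf=\sum_m\vf_m(x)\la^m$. Let $\mu(x)$ be a continuous Hermitian matrix function. Suppose $W$ is Hermitian and $\|W-\Omega(f)\|=o(N)$. By Lemma \ref{l:loc},
\[
W=\sum_{j,m}\vf_m(x_j)\,\ell_m(j)+o(N).
\]
Replace each $\ell_m$ by its approximation with error $\delta$, and let $r$ bound the ranges. Cut the circle into arcs of $n$ sites, and drop the terms which are not contained in one arc. On each arc replace $\vf_m$ and $\mu$ by their values at one point $x$ of the arc.

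Now apply Lemma \ref{l:loc} to a chain of $n$ sites. For large $n$ the terms in one arc add up to the operator $Q_{\vf(x,\cdot)}$ of that chain, with error $O(\delta n+r)$. So $W-\sum_j\mu(x_j)^{(j)}$ differs by $O(\delta+r/n)N+o(N)$ from a sum of Hermitian operators on disjoint arcs, each of the form appearing in (\ref{press}). For Hermitian operators
\begin{equation}\label{PB}
|\log\tr e^{A}-\log\tr e^{A'}|\le\|A-A'\|.
\end{equation}
Letting $N\to\infty$, then $n\to\infty$, then $\delta\to0$, we obtain

\begin{prop}\label{p:free}
Under the above assumptions
\[
\lim_{N\to\infty}\frac1N\log\tr\exp\Big(-W+\sum_j\mu(x_j)^{(j)}\Big)
=\frac1{4\pi}\int_0^{2\pi}\!dx\int_{-1}^1\!d\la\ p\big(\vf(x,\la),\mu(x)\big).
\]
\end{prop}

\section{Proof of operator inequalities}\label{s4}

The first lemma bounds an operator through its Lipschitz constant in the sense of \cite{DMTL}.

\begin{lemma}\label{l:norm}
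If $W\in\mG_0$, then $\|W\|\le2N^2\,\|[\hat W,Z]\|$.
\end{lemma}
\begin{proof}
Put $\kappa=\|[\hat W,Z]\|$. For every $j$
\[
W-\hat W_{jj}=\sum_{k\ne j}\frac{[\hat W,Z]_{kj}}{z_j-z_k}\,.
\]
We have $\sum_k\|[\hat W,Z]_{kj}\psi\|^2\le\kappa^2\|\psi\|^2$ and $\sum_{k\ne j}|z_j-z_k|^{-2}=(N^2-1)/12$. The Cauchy--Schwarz inequality gives $\|W-\hat W_{jj}\|\le N\kappa/2$.

Let $\mathsf E_j$ be the normalized partial trace over the site $j$, viewed as a contraction on ${\rm End}(\mH)$. It fixes $\hat W_{jj}$, since this operator acts trivially at $j$. So $\|W-\mathsf E_jW\|\le N\kappa$. By telescoping, $W$ lies within $N^2\kappa$ of the scalar $\mathsf E_1\cdots\mathsf E_NW$. This scalar has modulus at most $N^2\kappa$, because $W$ annihilates symmetric tensors.
\end{proof}

Thus slow operators have norm $O(N)$. The next lemma shows that they almost commute, also in imaginary time.

\begin{lemma}\label{l:comm}
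Let $B$ be slow. Let $A=A'-\sum_j\mu(x_j)^{(j)}$, where $A'$ is slow and $\mu$ is a matrix trigonometric polynomial. Then for all large $N$
\[
\sup_{|s|\le1}\|e^{sB}Ae^{-sB}-A\|\le C.
\]
\end{lemma}
\begin{proof}
Let $D$ and $D'$ be the derivations of $B$ and $A'$. By (\ref{slow}) and the Jacobi identity, $W_k=(i\ad B)^kA'$ satisfies
\[
i[\hat W_k,Z]=(2/N)^{k+1}\big(((\ad D)^kD')z\big)(Z,Y).
\]
The right side contains $2^k$ products of $k+1$ derivations. By (\ref{Cauchy}) and Lemma \ref{l:norm},
\begin{equation}\label{nested}
\|W_k\|\le k!\,C_1^{k+1}N^{1-k}.
\end{equation}
The field term is a finite sum of operators
\begin{equation}\label{Sn}
S_n(e)=\sum_jz_j^ne^{(j)}=N\,\iota^*\hat eZ^n\iota.
\end{equation}
By (\ref{iota}),
\begin{equation}\label{adS}
(i\ad B)^kS_n(e)=N\,(2/N)^k\,\iota^*\hat e\,(D^kz^n)(Z,Y)\,\iota.
\end{equation}
By (\ref{Cauchy}) this also obeys a bound of the form (\ref{nested}). Now sum the exponential series over $k\ge1$ for $N\ge2C_1$.
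\end{proof}

\begin{lemma}\label{l:GT}
Let $A$, $B$ be Hermitian matrices and $\kappa=\sup_{|s|\le1/2}\|e^{sB}Ae^{-sB}-A\|$. Then
\[
\tr e^{A+B}\le\tr(e^Ae^B)\le e^\kappa\,\tr e^{A+B}.
\]
\end{lemma}
\begin{proof}
The left inequality is that of Golden and Thompson. For the right one put $S=A+B$ and $U(s)=e^{sB}e^{sA}$. Then $U'=(S+W(s))U$ with $\|W(s)\|\le\kappa$. So $U(1/2)$ is the sum over $k\ge0$ of the integrals of
\[
e^{(1/2-s_1)S}\,W(s_1)\,e^{(s_1-s_2)S}\cdots W(s_k)\,e^{s_kS}
\]
over $1/2>s_1>\dots>s_k>0$. The Schatten norm of $e^{aS}$ with index $1/a$ is $(\tr e^S)^a$. By H\"older's inequality the Hilbert--Schmidt norm of the integrand is at most $\kappa^k(\tr e^S)^{1/2}$. Hence $\tr(e^Ae^B)=\|U(1/2)\|_{\rm HS}^2\le e^\kappa\tr e^S$.
\end{proof}

The last lemma will let us pass from smooth profiles to sharp contacts. For interactions of finite range, estimates of this type are due to H. Araki \cite{Araki}. Here they come from the fact that a one-site operator can change the energy only by a bounded amount. This fact is a weak form of the selection rule observed in \cite{TH94}.

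By a \emph{pair operator} we mean a sum of operators each of which acts on at most two sites. Divide the sites into arcs $I$, and let $H^I$ be the Hamiltonian (\ref{H}) of a closed chain of $|I|$ sites placed on $I$. Consider
\begin{equation}\label{block}
A_0=\sum_I\Big(a_IH^I-\sum_{j\in I}\mu_I^{(j)}\Big),\qquad a_I\in\mR,\quad\mu_I=\mu_I^*,\quad|a_I|\le m,\quad\|\mu_I\|\le m.
\end{equation}

\begin{lemma}\label{l:order}
For every Hermitian pair operator $W$
\[
e^{-c\|W\|}\,e^{-A_0}\le e^{-A_0-W}\le e^{c\|W\|}\,e^{-A_0},\qquad c=e^{(M+2)m}.
\]
\end{lemma}
\begin{proof}
The frequencies of an operator with respect to $A_0$ are the eigenvalues of $\ad A_0$ which occur in its eigenvector expansion.

First take one closed chain. Every one-site operator is a combination of the operators (\ref{Sn}) with $|n|\le N/2$. By (\ref{D0}), $D_0^kz^n$ is a sum of $|n|^k$ words with coefficients of modulus $1$, each having $k$ letters $y$. So (\ref{adS}) and (\ref{normY}) give $\|(\ad H)^kS_n(e)\|\le N\|e\|M^k$ for all $k$. Thus one-site operators have frequencies in $[-M,M]$ with respect to $H$, whatever the length of the chain.

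The field term in (\ref{block}) commutes with $H^I$. Commutation with it preserves one-site operators and adds at most $2m$ to their frequencies. Frequencies add under multiplication. Hence those of $W$ with respect to $A_0$ are at most $\sigma=2(M+2)m$ in modulus.

The entire function $\zeta\mapsto e^{i\zeta A_0}We^{-i\zeta A_0}$ has exponential type at most $\sigma$, and its norm on the real axis is $\|W\|$. By the Phragm\'en--Lindel\"of theorem
\[
\|e^{sA_0}We^{-sA_0}\|\le e^{\sigma|s|}\|W\|\le c\,\|W\|,\qquad|s|\le1/2.
\]
The operator $\Gamma(s)=e^{sA_0}e^{-s(A_0+W)}$ solves $\Gamma'=-(e^{sA_0}We^{-sA_0})\Gamma$. So $\|\Gamma(1/2)^{\pm1}\|\le e^{c\|W\|/2}$. It remains to note that $\Gamma(1/2)\Gamma(1/2)^*=e^{A_0/2}e^{-A_0-W}e^{A_0/2}$.
\end{proof}

\section{Generating function for arbitrary profiles}\label{s5}

Let $a(x)$ be a real function and $\mu(x)$ a Hermitian matrix function on the circle, both continuous except for finitely many jumps. Put
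\begin{equation}\label{K}
K(a,\mu)=\frac12\sum_{j\ne k}a(x_j)J_{jk}(1-P_{jk})-\sum_j\mu(x_j)^{(j)}.
\end{equation}
A sequence of Hermitian pair operators $A$ \emph{has the profile} $(a,\mu)$ if $\|A-K(a,\mu)\|=o(N)$.

For sites at cyclic distance $d$ we have $J_{jk}\le1/(4d^2)$, and $J_{jk}\to1/(\pi d)^2$ as $N\to\infty$. Hence
\begin{equation}\label{L1}
\limsup_{N\to\infty}N^{-1}\|K(a,\mu)\|\le C\big(\|a\|_{L^1}+\|\mu\|_{L^1}\big),
\end{equation}
and the pairs at distance greater than $r$ contribute only $O(N/r)$. Comparing the remaining pairs, we get three examples.
\begin{itemize}
\item If $a=\sum a_ne^{inx}$ is a trigonometric polynomial, then $\sum a_nE_n-\sum_j\mu(x_j)^{(j)}$ has the profile $(a,\mu)$.
\item If the arcs in (\ref{block}) come from a fixed partition of the circle, then $A_0$ has the step profile with values $(a_I,\mu_I)$.
\item $H_L$ has the profile $(\mathbf 1_{(0,\pi]},0)$, and $H_R$ has the profile $(\mathbf 1_{(\pi,2\pi]},0)$.
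\end{itemize}

Let $A$ and $B$ have the profiles $(a,\mu)$ and $(b,0)$, and let $t=\tau N/2$ with $\tau\in\mR$ fixed. We are going to show that
\begin{equation}\label{master}
\lim_{N\to\infty}\frac1N\log\tr\big(e^{-A}e^{-B(t)}\big)
=\frac1{4\pi}\int_0^{2\pi}\!dx\int_{-1}^1\!d\la\ p\Big(\ve(\la)\big(a(x)+b(x+\la\tau)\big),\,\mu(x)\Big).
\end{equation}

\paragraph{Trigonometric profiles.} Suppose first that $a,b,\mu$ are trigonometric polynomials and
\begin{equation}\label{trig}
A=\sum_na_nE_n-\sum_j\mu(x_j)^{(j)},\qquad B=\sum_nb_nE_n.
\end{equation}
By Proposition \ref{p:slow} and (\ref{gamma}), the operator $B(t)$ is slow. Lemmas \ref{l:comm} and \ref{l:GT} give
\begin{equation}\label{GTsat}
\log\tr\big(e^{-A}e^{-B(t)}\big)=\log\tr e^{-A-B(t)}+O(1).
\end{equation}
Expand
\[
B(t)=\sum_{k\ge0}\frac{\tau^k}{k!}B_k,\qquad B_k=\Big(\frac{iN}2\ad H\Big)^kB.
\]
The operator $B_k$ is Hermitian and slow. Its derivation is $(\ad D_0)^kD$, where $D=\sum b_nD_n$. We have
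\[
\big((\ad D_0)^kD\big)z=\sum_{l=0}^k\binom kl(-i)^l\,D_0^{k-l}D(zy^l).
\]
Here $D(zy^l)$ is a combination of $O(l+1)$ words with bounded coefficients. Each word has at most $C$ letters $z^{\pm1}$ and at most $l+C$ letters $y$. An application of $D_0$ adds one letter $y$ and no letters $z^{\pm1}$, and it multiplies the number of words by at most $C$. So Lemma \ref{l:norm} gives
\[
\|B_k\|\le C_2^{k+1}N.
\]
For any $\delta>0$ the series can therefore be cut, with error at most $\delta N$, at an order $k_0$ which does not depend on $N$.

Let $W=\sum_na_nE_n+\sum_{k\le k_0}\tau^kB_k/k!$. By Proposition \ref{p:slow} and (\ref{V}), its derivation converges coefficientwise, and the limit has the commutative image $V_\vf$ with
\[
\vf(x,\la)=\ve(\la)\Big(a(x)+\sum_{k\le k_0}\frac{(\tau\la)^k}{k!}\,b^{(k)}(x)\Big).
\]
Note that $iz^{-1}V_\vf z=\p_\la\vf$, and that $\Omega$ of any fixed word is $O(N)$ by Lemma \ref{l:loc}. So (\ref{Omega}) gives $W=\Omega(f)+o(N)$ for a fixed $f$ with commutative image $\p_\la\vf$. Proposition \ref{p:free} applies to $W$. Letting $k_0\to\infty$ and using (\ref{PB}), (\ref{Lip}) and (\ref{GTsat}), we obtain (\ref{master}) for the operators (\ref{trig}).

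\paragraph{General profiles.} Let $m$ be a common bound for $|a|$, $|b|$ and $\|\mu\|$. Given $\delta>0$, approximate $(a,\mu)$ within $\delta$ in $L^1$ in two ways: by a step profile bounded by $m$, and by a trigonometric profile. Let $A_0$ and $\tilde A$ be the corresponding operators (\ref{block}) and (\ref{trig}).

By (\ref{L1}), the differences $A-A_0$ and $\tilde A-A_0$ are pair operators of norm at most $C\delta N$ for large $N$. Two applications of Lemma \ref{l:order} give
\[
e^{-C_3\delta N}e^{-\tilde A}\le e^{-A}\le e^{C_3\delta N}e^{-\tilde A},
\]
where $C_3$ depends only on $m$ and $M$. The same holds for $B$ and its approximation $\tilde B$, and these inequalities are preserved by conjugation with $e^{itH}$.

The trace of a product of two positive operators is monotone in each factor. So replacing $(A,B)$ by $(\tilde A,\tilde B)$ changes the expression under the limit in (\ref{master}) by at most $2C_3\delta$. By (\ref{Lip}) the right side changes by $O(\delta)$. Since $\delta$ is arbitrary, we have established

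\begin{prop}\label{p:master}
Formula (\ref{master}) holds for all $A$, $B$ with the profiles $(a,\mu)$, $(b,0)$.
\end{prop}

\section{Two reservoirs and the conformal limit}\label{s6}

\subsection{The large deviation function}
The operators $H_L$, $H_R$ and the field terms in (\ref{rho}) commute. So (\ref{gen}) equals $\tr(e^{-A}e^{-B(t)})$ divided by its value at $s=0$, where
\[
A=(\beta_L-s)H_L+\beta_RH_R-\sum_{j\in L}\mu_L^{(j)}-\sum_{j\in R}\mu_R^{(j)},\qquad B=sH_L.
\]
Apply (\ref{master}). If $x$ and $x+\la\tau$ lie in the same half of the circle, the integrand does not depend on $s$. Otherwise $a(x)+b(x+\la\tau)$ equals $\beta_L-s$ for $x$ in the left half, and $\beta_R+s$ for $x$ in the right half. Each of these two cases occurs on a set of $x$ of length ${\rm dist}(\la\tau,2\pi\mZ)$. Hence for every $\tau>0$
\begin{equation}\label{Ftau}
F_\tau(s):=\lim_{N\to\infty}\frac1t\log\mathbb E\,e^{s\mQ}
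=\frac1{\pi\tau}\int_0^1{\rm dist}(\la\tau,2\pi\mZ)\ \Delta\big(\ve(\la),s\big)\,d\la.
\end{equation}
For $\tau\le\pi$ the distance is $\la\tau$. Since $\la\,d\la=-d\ve$, this is (\ref{main}).

The function $F_\tau$ is finite and differentiable on $\mR$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the variable $\mQ/t$ satisfies the large deviation principle with speed $t$ and rate function
\begin{equation}\label{rate}
I_\tau(q)=\sup_{s\in\mR}\big(sq-F_\tau(s)\big).
\end{equation}
In particular, for $\tau\le\pi$ it converges in probability to
\begin{equation}\label{J}
\mathcal J(\beta_L,\beta_R)=\frac1\pi\int_0^{1/2}\ve\,\big(n(\beta_L\ve,\mu_L)-n(\beta_R\ve,\mu_R)\big)\,d\ve,\qquad n=-\p_\eta p.
\end{equation}
Differentiating (\ref{main}) at an arbitrary $s$ gives (\ref{EFR}), with $\mu_L$ and $\mu_R$ held fixed. If $\mu_L$ and $\mu_R$ have the same spectrum, (\ref{main}) also has the Gallavotti--Cohen symmetry
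\begin{equation}\label{GC}
F(s)=F(\beta_L-\beta_R-s).
\end{equation}

\subsection{Examples}
Let $\Lambda=e^{p(\eta,\mu)}$, and let $(\psi_a)$ be the positive eigenvector of (\ref{T}). Put $\psi_{M+1}=e^{-\eta}\psi_1$. The eigenvalue equation gives $\Lambda(\psi_a-\psi_{a+1})=(1-e^{-\eta})e^{\mu_a}\psi_a$ for $1\le a\le M$. So
\[
\prod_{a=1}^M\Big(1-\frac{(1-e^{-\eta})\,e^{\mu_a}}\Lambda\Big)=e^{-\eta},
\]
with all factors positive. At zero field this yields
\begin{equation}\label{p0}
p(\eta,0)=\log\frac{1-e^{-\eta}}{1-e^{-\eta/M}}=\log\sum_{k=0}^{M-1}e^{-k\eta/M}.
\end{equation}

\paragraph{Spin $1/2$.} If $M=2$ and $\mu$ has eigenvalues $\pm h$, then
\[
p(\eta,\mu)=\log\Big(\cosh h+\sqrt{\sinh^2h+e^{-\eta}}\Big).
\]
At $h=0$ formula (\ref{main}) is twice the integral (\ref{LL}), taken over $0\le E\le1/4$ with $E=\ve/2$. The factor two counts the contacts on the circle.

\paragraph{Low temperatures.} By (\ref{p0}), as $\beta\to+\infty$,
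\[
\frac1\pi\int_0^{1/2}p(\beta\ve,0)\,d\ve=\frac{(M-1)\pi}{6\beta}+O\big(e^{-\beta/(2M)}\big).
\]
Let $\mu_L=\mu_R=0$, and let the four numbers $\beta_L$, $\beta_R$, $\beta_L-s$, $\beta_R+s$ be large and positive. Then $F(s)$ is twice the expression (\ref{CFT}) with $c=M-1$, up to an exponentially small error.

Replacing $H$ by $-H$ amounts to changing the signs of $\beta_L,\beta_R,s,t$. The right side of (\ref{master}) is even in $\tau$, and $p(-\eta,0)-p(\eta,0)$ is linear in $\eta$. So at zero field the antiferromagnet has the same function $F$. Its low-energy theory is the ${\rm SU}(M)$ Wess--Zumino--Witten model at level one, whose central charge is indeed $M-1$.

\section{Conclusion}

Sections \ref{s2}--\ref{s5} prove the following statement about the chain (\ref{H}) for any $M\ge2$.

\begin{theor}
Let $a,b,\mu$ be continuous on the circle except for finitely many jumps. Let $A$ and $B$ be Hermitian pair operators which differ from the operators $K(a,\mu)$ and $K(b,0)$ of (\ref{K}) by $o(N)$ in norm. Then (\ref{master}) holds for $t=\tau N/2$ with any fixed $\tau\in\mR$.
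\end{theor}

In Section \ref{s6} we deduced the counting statistics of heat.

\begin{theor}
Prepare the chain in the state (\ref{rho}), with arbitrary real $\beta_L,\beta_R$ and Hermitian $\mu_L,\mu_R$. Let $\mQ$ be the heat which leaves $L$ in the two-time protocol during the time $t=\tau N/2$, where $\tau>0$ is fixed. Then the limit (\ref{Ftau}) exists for all real $s$, and $\mQ/t$ satisfies the large deviation principle with the rate function (\ref{rate}). For $\tau\le\pi$ the limit does not depend on $\tau$ and is given by (\ref{main}).
\end{theor}

\begin{theor}
For $0<\tau\le\pi$ the heat current is (\ref{J}), and the extended fluctuation relation (\ref{EFR}) holds. If $\mu_L$ and $\mu_R$ have the same spectrum, then (\ref{GC}) holds as well. At zero field the low-temperature limit of $F$ per contact is (\ref{CFT}) with $c=M-1$.
\end{theor}

Two questions are left open. We let time and length grow proportionally. We expect (\ref{main}) to hold also when $N\to\infty$ is taken before $t\to\infty$, but errors of size $o(N)$ do not prove this. Also, the measured quantity here is the energy. Lemma \ref{l:comm} does not apply when $B$ is a magnetization, so the statistics of spin transfer needs another argument.

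\section{Appendix}

\subsection{A: Lax equation}
Put $c_{jk}=\cot\frac{\xi_j-\xi_k}2$ and $h_{jk}=\frac N2J_{jk}$. Then
\[
h_{jk}=\frac{1+c_{jk}^2}{2N},\qquad\theta_{jk}=\frac{1+ic_{jk}}N,\qquad\p_{\xi_j}\theta_{jk}=-ih_{jk}.
\]
The matrix $\mathsf M=\frac N2\hat H$ has the entries $\mathsf M_{jk}=-h_{jk}P_{jk}$ and $\mathsf M_{jj}=\frac N2H+\sum_{l\ne j}h_{jl}P_{jl}$. The identity $h_{jk}(z_j-z_k)=z_j\theta_{jk}$ gives $\nabla Z=iZY$.

On the diagonal, $i[\mathsf M,Y]_{jj}=-\frac2N\sum_{l\ne j}h_{jl}c_{jl}=-Xv_j$. For $j\ne k$ use $P_{jk}P_{jl}=P_{kl}P_{jk}=P_{jl}P_{lk}$ to get
\[
[\mathsf M,Y]_{jk}=h_{jk}(v_j-v_k)P_{jk}
+\sum_{l\ne j,k}\Big(\theta_{jk}(h_{jl}-h_{lk})-h_{jl}\theta_{lk}+\theta_{jl}h_{lk}\Big)P_{jl}P_{lk}.
\]
The bracket vanishes because $c_{jk}(c_{jl}+c_{lk})=c_{jl}c_{lk}-1$. The first term, multiplied by $i$, cancels $XY_{jk}$. Thus $\nabla Y=0$.

\subsection{B: Triangular basis}
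We use a form of the descent basis of A. Garsia and D. Stanton \cite{GS}. Symmetric $\mH$-valued polynomials are spanned by the symmetrizations $\Psi_{\nu,\sigma}$ of $z^\nu|\sigma_1\dots\sigma_N\rangle$, where $\nu$ is a partition and $\nu_b>\nu_{b+1}$ whenever $\sigma_b>\sigma_{b+1}$. Call such pairs $(\nu,\sigma)$ admissible. For a given $\sigma$ the smallest admissible partition is
\[
\nu(\sigma)_r=\#\{b\ge r:\ \sigma_b>\sigma_{b+1}\}.
\]
Order partitions first by size and then lexicographically.

If $\nu\ne\nu(\sigma)$, there is $b$ such that $\nu'=\nu-(1^b,0^{N-b})$ is still admissible for $\sigma$. Multiply $\Psi_{\nu',\sigma}$ by the $b$-th elementary symmetric polynomial. The product is a positive multiple of $\Psi_{\nu,\sigma}$, plus terms with a smaller partition, plus terms with the partition $\nu$ and a lexicographically larger word. Terms of the last kind occur only if $\nu'_b=\nu'_{b+1}$. They come from rearranging the weakly increasing letters of $\sigma$ in this block of equal exponents.

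At the point (\ref{eq}) the elementary symmetric polynomial is a number. So by induction the value of $\Psi_{\nu,\sigma}$ there is a combination of the values of $\Psi_{\nu(\sigma'),\sigma'}$ with $\nu(\sigma')\le\nu$. The values of symmetric polynomials fill $\mH$. Hence the $M^N$ vectors $\Psi_{\nu(\sigma),\sigma}|_{\rm eq}$ form a basis.

By property (b) and (\ref{restr}), $Q_g$ is triangular in this basis. Its diagonal entries are $-\frac2N\sum_r\nu(\sigma)_r\,(g'(\la_r)-u)$, which is (\ref{spec}).

\begin{small}
\begin{thebibliography}{99}
\bibitem{AN} A. Aggarwal, M. Nicoletti, \emph{Hydrodynamic limit of the Toda lattice}, arXiv:2611.23805.
\bibitem{Araki} H. Araki, \emph{Gibbs states of a one dimensional quantum lattice}, Commun. Math. Phys. 14 (1969) 120.
\bibitem{ABGK} J.E. Avron, S. Bachmann, G.M. Graf, I. Klich, \emph{Fredholm determinants and the statistics of charge transport}, Commun. Math. Phys. 280 (2008) 807.
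\bibitem{BD1} D. Bernard, B. Doyon, \emph{Energy flow in non-equilibrium conformal field theory}, J. Phys. A 45 (2012) 362001.
\bibitem{BD2} D. Bernard, B. Doyon, \emph{Time-reversal symmetry and fluctuation relations in non-equilibrium quantum steady states}, J. Phys. A 46 (2013) 372001.
\bibitem{BGHP} D. Bernard, M. Gaudin, F.D.M. Haldane, V. Pasquier, \emph{Yang--Baxter equation in long-range interacting systems}, J. Phys. A 26 (1993) 5219.
\bibitem{BE} V.B. Bulchandani, F.H.L. Essler, \emph{Microscopically exact transport equation for the quantum Calogero model}, arXiv:2609.03018.
\bibitem{BH} V.B. Bulchandani, H. Ha, \emph{Hydrodynamics of spin transport in the Haldane--Shastry chain}, Phys. Rev. B 110 (2024) 195439.
\bibitem{Ch} O. Chalykh, \emph{Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.
\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
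\bibitem{DMTL} G. De Palma, M. Marvian, D. Trevisan, S. Lloyd, \emph{The quantum Wasserstein distance of order 1}, IEEE Trans. Inf. Theory 67 (2021) 6627.
\bibitem{DR} W. De Roeck, \emph{Large deviation generating function for currents in the Pauli--Fierz model}, Rev. Math. Phys. 21 (2009) 549.
\bibitem{Persp} B. Doyon, S. Gopalakrishnan, F. M\o ller, J. Schmiedmayer, R. Vasseur, \emph{Generalized hydrodynamics: a perspective}, arXiv:2311.03438.
\bibitem{DPSY} B. Doyon, G. Perfetto, T. Sasamoto, T. Yoshimura, \emph{Ballistic macroscopic fluctuation theory}, SciPost Phys. 15 (2023) 136.
\bibitem{EFG} A. Enciso, F. Finkel, A. Gonz\'alez-L\'opez, \emph{Thermodynamics of spin chains of Haldane--Shastry type and one-dimensional vertex models}, Ann. Phys. 327 (2012) 2627.
\bibitem{Fuj} K. Fujimoto, T. Ishiyama, T. Kurose, T. Yoshimura, T. Sasamoto, \emph{Exact anomalous current fluctuations in quantum many-body dynamics}, arXiv:2602.24008.
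\bibitem{GS} A.M. Garsia, D. Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. 51 (1984) 107.
\bibitem{GK} K. Gaw\c{e}dzki, K.K. Kozlowski, \emph{Full counting statistics of energy transfers in inhomogeneous nonequilibrium states of $(1+1)D$ CFT}, Commun. Math. Phys. 377 (2020) 1227.
\bibitem{Gi} V. Ginzburg, \emph{Non-commutative symplectic geometry, quiver varieties, and operads}, Math. Res. Lett. 8 (2001) 377.
\bibitem{HS} F.D.M. Haldane, Phys. Rev. Lett. 60 (1988) 635; B.S. Shastry, Phys. Rev. Lett. 60 (1988) 639.
\bibitem{H91} F.D.M. Haldane, Phys. Rev. Lett. 66 (1991) 1529.
\bibitem{JLP} V. Jak\v si\'c, B. Landon, C.-A. Pillet, \emph{Entropic fluctuations in XY chains and reflectionless Jacobi matrices}, Ann. Henri Poincar\'e 14 (2013) 1775.
\bibitem{JOPP} V. Jak\v si\'c, Y. Ogata, Y. Pautrat, C.-A. Pillet, \emph{Entropic fluctuations in quantum statistical mechanics. An introduction}, arXiv:1106.3786.
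\bibitem{KS} F. Knop, S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997) 9.
\bibitem{Ku} J. Kurchan, arXiv:cond-mat/0007360; H. Tasaki, arXiv:cond-mat/0009244.
\bibitem{LS} J. Lamers, D. Serban, \emph{From fermionic spin-Calogero--Sutherland models to the Haldane--Shastry chain by freezing}, arXiv:2212.01373.
\bibitem{LL} L.S. Levitov, G.B. Lesovik, \emph{Charge distribution in quantum shot noise}, JETP Lett. 58 (1993) 230.
\bibitem{LRS} A. Liashyk, N. Reshetikhin, I. Sechin, \emph{Quantum integrable systems on a classical integrable background}, arXiv:2405.17865.
\bibitem{MZ} M. Matushko, A. Zotov, \emph{Elliptic generalization of integrable q-deformed anisotropic Haldane--Shastry long-range spin chain}, Nonlinearity 36 (2023) 319.
\bibitem{MBHD} J. Myers, M.J. Bhaseen, R.J. Harris, B. Doyon, \emph{Transport fluctuations in integrable models out of equilibrium}, SciPost Phys. 8 (2020) 007.
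\bibitem{OP} M.A. Olshanetsky, A.M. Perelomov, Phys. Rep. 71 (1981) 313.
\bibitem{Po} A.P. Polychronakos, \emph{Lattice integrable systems of Haldane--Shastry type}, Phys. Rev. Lett. 70 (1993) 2329.
\bibitem{SS} B.S. Shastry, B. Sutherland, Phys. Rev. Lett. 70 (1993) 4029.
\bibitem{TH94} J.C. Talstra, F.D.M. Haldane, Phys. Rev. B 50 (1994) 6889.
\bibitem{TH95} J.C. Talstra, F.D.M. Haldane, \emph{Integrals of motion of the Haldane--Shastry model}, J. Phys. A 28 (1995) 2369.
\end{thebibliography}
\end{small}

\end{document}
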